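# The energy band of the metastable minima of vector spin glasses with many components

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the zero-temperature metastable states of the $m$-component Sherrington–Kirkpatrick (SK) model in a Gaussian random field of strength $h_r^2=\eta/m$, $0\le\eta\le1$. For large $m$ this range covers the spin glass phase. Simulations have shown that a quench in zero field stops close to the energy $E_c$ at which the minima acquire replica symmetry breaking. We prove that for large $m$ all the minima lie in an explicit band of width $O(1/m^2)$, which closes at the de Almeida–Thouless field. In zero field every minimum, however it is reached, has energy $-1+1/(4m)+O(1/m^2)$. The best previous rigorous band had width of order $1/m$. We also bound the complexity at every energy by an explicit parabola. The proof uses no replicas and does not assume that the minima are isotropic in spin space.

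## I. Introduction

Which of the many minima of a glassy landscape does a quench select? Sharma, Yeo and Moore [1] studied this question for vector SK spin glasses. For $m=2$ and $m=3$ in zero field they found final energies of $-0.870$ and $-0.915$. These are close to the critical energies $E_c=-0.866$ and $-0.914$ of Bray and Moore [2], and they regarded this coincidence as their main result. They also extended the annealed complexity of Ref. [2] to random fields below the de Almeida–Thouless (AT) field $h_{AT}=1/\sqrt{m-2}$ [3].

These calculations, like their extension to finite temperature [4], use a saddle point that is isotropic in spin space. They give the expansion $-1+1/(4m)+O(1/m^2)$ for the ground state energy [5], but they do not exclude other families of minima. The Hessian spectrum was later studied by Franz et al. [6].

The rigorous results on the energy of an arbitrary minimum come from semidefinite programming. In zero field the Grothendieck inequality of Mei et al. [7], recently sharpened by Wang and Xia [8], combines with the known value of the relaxation [9] to give $-1\le\varepsilon\le-1+2/m$. The constant in that inequality is optimal for arbitrary couplings [8]. We show that Gaussian couplings give a band narrower by a factor of order $m$.

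In Sec. II we define the model. In Sec. III we state the theorem and compare the band with $E_c$. In Sec. IV we reduce the theorem to a variational problem. There we use the Kac–Rice method [10], with the matrix Dyson equation for the determinant as in Ref. [11] and large deviations of an empirical measure as in Ref. [12]. The variational problem involves two $m\times m$ matrices, the spin covariance and the local susceptibility. It is solved for large $m$ in the Appendix, which is the main new step. Sec. V lists what remains open.

## II. Model

The spins $s_1,\dots,s_N$ are unit vectors in $\mathbb R^m$ and form the rows of a matrix $S$. The energy per site and spin component, normalized as in Ref. [1], is
$$
\varepsilon(S)=-\frac1{2N}\sum_{i,j}J_{ij}\,s_i\cdot s_j-\frac1N\sum_i h_i\cdot s_i .
$$
Here $J$ is a GOE matrix with off-diagonal variance $1/N$. Its diagonal only shifts $\varepsilon$ by $o(1)$. The field components are independent centered Gaussians of variance $\sigma^2=h_r^2/m=\eta/m^2$. We always let $N\to\infty$ at fixed $m$.

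A stationary point and its Hessian $T$ satisfy
$$
\sum_jJ_{ij}s_j+h_i=\lambda_is_i,\qquad T_{ij}=P_i(\lambda_i\delta_{ij}-J_{ij})P_j,
$$
where $P_i=1-s_is_i^T$ and $T$ acts on the tangent space.

Fix any sequence $n_N=o(N)$. We call a stationary point *metastable* if $T$ has at most $n_N$ negative eigenvalues. All local minima are metastable. In zero field, states related by a global $O(m)$ transformation are counted once.

We write $\mu$ for the empirical law of $(\lambda_i,s_i)$ and $\langle\cdot\rangle$ for its average. We set
$$
\bar\lambda=\langle\lambda\rangle,\qquad Q=\langle ss^T\rangle,\qquad \beta=N^{-1}\sum_i h_i\cdot s_i ,
$$
so that $\varepsilon=-(\bar\lambda+\beta)/2$ at a stationary point. For matrices, $|\cdot|$ is the Frobenius norm and $\|\cdot\|$ the operator norm.

Let $g$ be a standard Gaussian vector in $\mathbb R^m$, let $r_0=|g|/\sqrt m$, and put
$$
c=\mathbb E\,r_0=\Big(1-\frac1m\Big)\mathbb E\,r_0^{-1}=1-\frac1{4m}+\frac1{32m^2}+O(m^{-3}).
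$$
We measure energies from the replica symmetric value, on the scale $1/m^2$:
$$
e=m^2\Big[\varepsilon+c\sqrt{1+h_r^2}\Big]. \tag{1}
$$

## III. Energies of the minima obtained by quenching

### A. The band

Define
$$
\gamma_\eta(e)=\frac{(1-\eta)^3}{24}-\frac4{1+2\eta}\Big[e-\frac{(1-\eta)^2}8\Big]^2. \tag{2}
$$

**Theorem.** For every $\tau>0$ there is an $m_0$ such that the following holds for all $m\ge m_0$, all $0\le\eta\le1$ and every closed set $I\subset\mathbb R$. With probability tending to one as $N\to\infty$, the number of metastable states with $e\in I$ is at most
$$
\exp\Big\{\frac N{m^2}\Big[\sup_{e\in I,\ e\ge0}\gamma_\eta(e)+\tau\Big]\Big\}.
$$

When the exponent is negative there are no such states. Hence, up to errors that vanish as $m\to\infty$, every metastable state satisfies
$$
e\ge0,\qquad \Big|e-\frac{(1-\eta)^2}8\Big|\le\sqrt{\frac{(1+2\eta)(1-\eta)^3}{96}} . \tag{3}
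$$
The total complexity is at most $[(1-\eta)^3+o(1)]/(24m^2)$. In zero field the band is $|e-1/8|\le1/(4\sqrt6)$, so for large $m$
$$
-\frac{0.009}{m^2}\le\varepsilon+1-\frac1{4m}\le\frac{0.196}{m^2}. \tag{4}
$$

These bounds hold for all the minima simultaneously. They therefore apply to the ground state and to the endpoint of any quench that stops in a metastable state, whatever its algorithm, initial state or duration.

### B. Comparison with $E_c$

To place $E_c$ in the band we repeat the stability analysis of Ref. [2] at $h_r=0$. This subsection is a replica calculation, and no proof relies on it.

In the action given in the Appendix of Ref. [1], each pair of replicas has four off-diagonal variables. Arrange them in a $2\times2$ matrix $\mathsf A$. The quadratic part of the action is
$$
\frac m2\,{\rm tr}\big(\mathsf A\mathsf C\mathsf A^T\mathsf C-\mathsf A\mathsf s\mathsf A^T\mathsf s\big),\qquad \mathsf s=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
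$$
Here $\mathsf C$ contains the second moments of one Cartesian component of $(x,s)$, where $x$ is the auxiliary field conjugate to the stationarity equation.

At the annealed saddle point, $x$ has conditional mean $-m(\lambda+\varepsilon)s$ and covariance $-m$. So $\mathsf s\mathsf C$ has eigenvalues $\varepsilon\pm(\varepsilon^2+{\rm Var}\,\lambda-1)^{1/2}$. The quadratic form degenerates when a product of two of these eigenvalues equals one. This gives
$$
{\rm Var}\,\lambda=2(1+\varepsilon).
$$
On the isotropic saddle point, part 4 of the Appendix gives ${\rm Var}\,\lambda=1-c^2+(1/4-2e+o(1))/m^2$. The instability is therefore at $e=3/64$, that is,
$$
E_c=-1+\frac1{4m}+\frac1{64m^2}+o(m^{-2}).
$$
With this value of $E_c$, the theorem says that for large $m$ every minimum obeys
$$
-0.024\le m^2(\varepsilon-E_c)\le0.181 .
$$

The quench energies of Ref. [1] correspond to $e\approx0.065$ for $m=2$ and $e\approx0.057$ for $m=3$. Both are inside the limiting band $0.023\le e\le0.227$, although the theorem makes no claim at such small $m$.

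## IV. Counting the metastable states

### A. A lower bound on the energy

**Lemma 1.** For fixed $t$, with probability tending to one,
$$
\max_S\Big[\frac{{\rm tr}\,S^TJS}{2N}+t\beta\Big]\le c\sqrt{1+t^2h_r^2}+o(1).
$$

*Proof.* Compare the Gaussian processes $\frac12{\rm tr}\,S^TJS$ and $\sum_i g_i\cdot Q^{1/2}s_i$, where the $g_i$ are independent standard Gaussian vectors. For two configurations $S$ and $S'$, the variance of the increment of the second process exceeds that of the first by
$$
N\big|S^TS'/N-Q^{1/2}Q'^{1/2}\big|^2+\tfrac N2|Q-Q'|^2\ge0 .
$$
Add $tN\beta$ to both processes. By the Sudakov–Fernique inequality [13] and the uniform law of large numbers, the expected maximum in the lemma is at most
$$
\max_{{\rm tr}\,Q=1}\mathbb E\,|(Q+t^2\sigma^2)^{1/2}g|+o(1).
$$
This function of $Q$ is concave and rotation invariant, so its maximum is at $Q=1/m$. Gaussian concentration completes the proof. ∎

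Taking $t=1$ gives $e\ge-o(1)$. Taking $t=1/2$ gives $\bar\lambda\le2-1/(5m)$ at every stationary point, once $m$ and $N$ are large.

### B. The Hessian

We use the following standard consequence of the asymptotic freeness of a GOE matrix from diagonal matrices [14]. For ${\rm Im}\,z>0$, the matrix Dyson equation
$$
\chi(z)=\langle G(z)\rangle,\qquad G(z)=[P(\lambda-z-\chi(z))P]^{-1}
$$
has a unique solution with ${\rm Im}\,\chi\ge0$. The inverse is taken on $s^\perp$. The function ${\rm tr}\,\chi(z)/(m-1)$ is the Stieltjes transform of a probability measure $\nu_\mu$, which depends continuously on $\mu$. If deterministic $(\lambda_i,s_i)$ have empirical law tending to $\mu$, the mean spectral distribution of $T$ tends to $\nu_\mu$.

This convergence can be made uniform. For fixed $(\lambda,S)$, a fixed deviation of the spectral distribution has probability $\exp(-{\rm const}\,N^2)$ [15]. When $\|J\|\le3$ and $\langle\lambda^2\rangle\le16$, that distribution is Lipschitz in $(\lambda,S)$ for the normalized Euclidean norm, and a net has only $\exp O(N)$ points.

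There are therefore events $\Omega_N$, of probability tending to one, on which the following hold:

- $\|J\|\le3$ and $N^{-1}\sum|h_i|^2\le1$, so that $\langle\lambda^2\rangle\le16$ at every stationary point;
- the bounds of Sec. IV A;
- the spectral distribution of $T$ is within $o(1)$ of $\nu_\mu$, for all $(\lambda,S)$ with $\langle\lambda^2\rangle\le16$ at once.

Call $\mu$ *admissible* if $\langle\lambda^2\rangle\le16$, $\bar\lambda\le2-1/(5m)$, and $\nu_\mu$ is supported on $[0,\infty)$. The admissible laws form a compact set. On $\Omega_N$, the law of every metastable state is within $o(1)$ of this set.

**Lemma 2.** If $\mu$ is admissible, there is a matrix $0\le\chi\le1$ such that $G=[P(\lambda-\chi)P]^{-1}$ is almost surely positive on $s^\perp$, and
$$
\langle G\rangle=\chi,\qquad\langle{\rm tr}\,G^2\rangle\le m,\qquad\langle(v^TGv)^2\rangle\le1\quad(|v|=1), \tag{5}
$$
$$
(m-1)\int\ln x\,d\nu_\mu=\tfrac12{\rm tr}\,\chi^2-\langle\ln\det G\rangle. \tag{6}
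$$

*Proof.* The function $G(z)$ is the Stieltjes transform of a positive matrix measure, almost surely carried by $[0,\infty)$. So it is positive and increasing for $z<0$.

Let $\mathcal LY=\langle GYG\rangle$. Differentiating the Dyson equation shows that $Y=1+\chi'(z)>0$ satisfies $Y-\mathcal LY=1$. The map $\mathcal L$ preserves positivity and is self-adjoint, so its norm is less than one. Testing it on $1$ and on $vv^T$ gives the inequalities in Eq. (5), and hence $\chi\le1$.

Equation (6) holds with $\ln(x-z)$ on the left and $\chi(z)$, $G(z)$ on the right. Indeed the two sides have the same derivative, and their difference vanishes as $z\to-\infty$. Now let $z\uparrow0$ and use monotone convergence. ∎

**Lemma 3.** If $\mu$ is admissible, then
$$
W:=\langle{\rm tr}(G+G^{-1}-2P)\rangle\le1,\qquad\bar\lambda\ge2-\frac1{m-1},\qquad Q\ge\frac1{20m}.
$$

*Proof.* Insert $\langle G\rangle=\chi$ and $G^{-1}=P(\lambda-\chi)P$ to get
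$$
0\le\langle G+G^{-1}-2P\rangle=\bar\lambda-2+2Q+Q\chi+\chi Q-\langle(\lambda+s^T\chi s)ss^T\rangle .
$$
The trace is $W=(m-1)(\bar\lambda-2)+{\rm tr}\,Q\chi$, which gives the first two claims. Since $G>0$ implies $\lambda>0$, evaluating on an eigenvector of $Q$ with eigenvalue $q$ gives $0\le\bar\lambda-2+4q$. ∎

### C. The annealed bound

Work in the eigenbasis of $Q$, with eigenvalues $q_\alpha$. Define
$$
\tilde s=Q^{-1/2}s,\qquad A=\langle\lambda\tilde s\tilde s^T\rangle,\qquad\Gamma=\langle\lambda^2\tilde s\tilde s^T\rangle-A^2 .
$$
Note that $\langle\tilde s\tilde s^T\rangle=1$. Set
$$
\ell=-\frac12\sum_\alpha\Big[\ln2\pi(q_\alpha+\sigma^2)+\frac{q_\alpha\Gamma_{\alpha\alpha}}{q_\alpha+\sigma^2}\Big]-\frac14\sum_{\alpha,\alpha'}\frac{(q_\alpha+q_{\alpha'})A_{\alpha\alpha'}^2}{q_\alpha+q_{\alpha'}+\sigma^2},
$$
$$
\bar\beta=\sum_\alpha\frac{\sigma^2q_\alpha A_{\alpha\alpha}}{2q_\alpha+\sigma^2},
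$$
$$
\Sigma(\mu,\beta)=\tfrac12{\rm tr}\,\chi^2-\langle\ln\det G\rangle-\Big\langle\ln\frac{d\mu}{d\lambda\,ds}\Big\rangle+\ell-\frac{(\beta-\bar\beta)^2}{2\sigma^2}. \tag{7}
$$
Here $ds$ is surface measure, and $\Sigma=-\infty$ if $\mu$ has no density. When $\sigma=0$ we set $\beta=0$ and omit the last term.

**Proposition 4.** Let $\mathcal N(I)$ be the number of metastable states with $e\in I$, where $I$ is closed. Then
$$
\limsup_{N\to\infty}N^{-1}\ln\mathbb E[\mathcal N(I)1_{\Omega_N}]\le\sup\{\Sigma(\mu,\beta):\ \mu\text{ admissible},\ e\in I,\ e\ge0\}.
$$

*Proof.* By Lemma 3 we may restrict to $Q\ge1/(40m)$. For $\sigma=0$ we work on the quotient by $O(m)$, which acts freely there.

The gradient is a submersion as a function of the disorder. By Sard's theorem the stationary points are almost surely nondegenerate. The area formula then gives the Kac–Rice formula with any measurable weight, in particular $1_{\Omega_N}$.

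The density of the gradient at zero is the integral over $\lambda\in\mathbb R^N$ of the density of $JS+h$ at $\Lambda S$, where $\Lambda={\rm diag}(\lambda_i)$. For $\sigma=0$ this density is taken on the orthogonal complement of the rotation modes, which is the range of $J\mapsto JS$.

To compute it, write $S=\sqrt N\,UQ^{1/2}$ with $U^TU=1$, and split the equation $JS+h=\Lambda S$ into two independent parts.

- Orthogonal to $U$, there are $N-m$ independent Gaussian rows of covariance $Q+\sigma^2$. Their prescribed Gram matrix is $NQ^{1/2}\Gamma Q^{1/2}$.
- Along $U$, the equation reads $(U^TJU)Q^{1/2}+U^Th/\sqrt N=AQ^{1/2}$.

Multiplying the Gaussian densities gives $\exp[N\ell+O(\ln N)]$. The diagonal of the second equation shows that $\beta$ is conditionally Gaussian, with mean $\bar\beta$ and variance at most $\sigma^2/N$.

On $\Omega_N$, for every $t>0$, the absolute determinant of the Hessian is at most
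$$
\exp\Big[N(m-1)\int\ln(|x|+t)\,d\nu_\mu+o(N)\Big].
$$
For $\sigma=0$, the removed rotation modes and the volume of an orbit affect only the $o(N)$ term.

The resulting exponent is upper semicontinuous in $(\mu,\beta)$ on a compact set. Apply Sanov's theorem and Varadhan's upper bound to the integral over $(\lambda,S)$, with reference measure proportional to $\exp(-|\lambda|)\,d\lambda\,ds$. Finally let $t\downarrow0$, using compactness and Eq. (6). ∎

### D. Large $m$

**Proposition 5.** As $m\to\infty$,
$$
m^2\Sigma(\mu,\beta)\le\gamma_\eta(e)+o(1),
$$
uniformly over $\eta\in[0,1]$ and over admissible $\mu$ and $\beta$ with $e\ge0$ and $\Sigma\ge-m^{-2}$.

This is proved in the Appendix. The theorem follows from Propositions 4 and 5 and Markov's inequality.

## V. Conclusions

For large $m$, the geometry of the landscape forces the quench energy to agree with $E_c$ through order $1/m$. No minimum exists from which the agreement could be worse than $O(1/m^2)$. The same concentration holds throughout the spin glass phase, and the band (3) closes at the AT field.

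The bound (2) is saturated, within the variational problem, by an isotropic and marginally stable susceptibility. This is the type of saddle point assumed in Refs. [1,2]. Our analysis shows that anisotropic minima cannot exceed it at order $1/m^2$.

Three questions remain open.

- We have not made $m_0$ explicit, so the cases $m=2,3$ are not covered.
- We prove no matching lower bound on the number of minima. In a field the annealed bound need not be attained [1].
- Whether a quench selects $e=3/64$ within the band is a dynamical question at order $1/m^2$, which the theorem does not decide.

## Appendix: Details of the large-$m$ estimate

The constants $C$ and $c_0>0$ do not depend on $m$, $\eta$ or $\mu$. The symbols $\lesssim$ and $\tilde O$ allow a fixed power of $\ln m$. Errors smaller than every power of $1/m$ are called negligible and are dropped. We write $\langle F;E\rangle=\langle F1_E\rangle$, and set
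$$
\delta=1/\ln m,\qquad L=\ln^2m,\qquad k=\tfrac12\ln\ln m .
$$

### 1. Splitting the complexity

Put
$$
r=\lambda-c,\qquad X=c-\chi,\qquad X_\perp=PXP,\qquad g=r\tilde s .
$$
Then $G^{-1}=rP+X_\perp$ and $-1/(4m)\le X\le1$. By Lemma 3, $\langle r\rangle=1+O(1/m)$ and $|\tilde s|^2\le20m$.

The eigenvalues of $G^{-1}$ have mean $r+{\rm tr}X/m+O(1/m)$. Apply Jensen's inequality for the function $t+1/t-2$, first over these eigenvalues and then over $\mu$. Since $W\le1$, we obtain
$$
{\rm tr}X/m=O(m^{-1/2}),\qquad\big\langle\min\{(r-1)^2,|r-1|\}\big\rangle\le C/m. \tag{A1}
$$

Call a site *bad* if $r<\delta$ and *good* otherwise, and write $\langle F\rangle_g=\langle F;{\rm good}\rangle$. The bad sites have mass $p\le C/m$. Put $B=\langle G;{\rm bad}\rangle$ and $b={\rm tr}B$, so that $b\le W+2mp\le C$. Expanding about $r=1$ gives, for each fixed $n$,
$$
\langle r^{-n}\rangle_g=1+\tilde O(1/m),\qquad\langle(r^{-n}-1)^2\rangle_g\lesssim1/m. \tag{A2}
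$$

We define a reference measure $\rho$. It is $\det(2\pi Q)^{-1/2}\exp(-|g|^2/2)\,d\lambda\,ds$, multiplied by $r^{m-1}$ on the good set and by $\det G^{-1}$ on the part of the bad set where $G>0$. On the good set, $\rho$ is the standard Gaussian measure in the variable $g$.

On the bad set $\det G^{-1}\le(2\delta)^{m-1}$. Hence its $\rho$-mass is at most $(C\delta)^{m-1}\le\exp(-km)$. The Gaussian mass of $\{|Q^{1/2}g|<\delta\}$ obeys the same bound. So $\rho$ is a probability measure up to a negligible error.

Let $\mathcal K=\langle\ln d\mu/d\rho\rangle$, and let $D=A-2c=\langle(r-c)\tilde s\tilde s^T\rangle$. Substituting $\lambda=r+c$ in Eq. (7) gives
$$
\Sigma=\Phi+\tfrac14|D|^2-\mathcal K+\Theta-\frac{(\beta-\bar\beta)^2}{2\sigma^2}, \tag{A3}
$$
where $\Theta=\ell-\ell|_{\sigma=0}$ and
$$
\begin{aligned}
\Phi&=\tfrac12{\rm tr}(\chi^2-c^2)+\langle{\rm tr}\ln(1+X_\perp/r)\rangle_g\\
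&=-\tfrac12{\rm tr}X^2-{\rm tr}XB+\langle{\rm tr}\,j(X_\perp/r)\rangle_g .
\end{aligned}\tag{A4}
$$
The second line uses $\chi=\langle G\rangle$, and
$$
j(t)=\ln(1+t)-\frac t{1+t}=\frac{t^2}2-\frac{2t^3}3+O(t^4).
$$

*The determinant term.* The function $j$ increases away from zero, so eigenvalue interlacing gives ${\rm tr}\,j(X_\perp/r)\le{\rm tr}\,j(X/r)$. We have $j(t)\le t^2/2$ for $t\ge0$, with a margin proportional to $t^3$ on $[0,2]$. Negative eigenvalues of $X$ are $O(1/m)$. Equation (A2) therefore gives
$$
\Phi\le\tilde O(1/m)\,{\rm tr}X^2-2c_0{\rm tr}|X|^3+\frac b{4m}+\tilde O(m^{-2}),
$$
where in ${\rm tr}|X|^n$ we mean the absolute values of the eigenvalues. Absorbing the first term,
$$
\Phi\le-c_0{\rm tr}|X|^3+\frac b{4m}+\tilde O(m^{-2}). \tag{A5}
$$

*The field term.* Put $t_\alpha=\sigma^2/q_\alpha\le20/m$ and $\varphi_2=(r-c)^2-(1-c^2)$. Define
$$
V=\langle\varphi_2\tilde s\tilde s^T\rangle=\langle gg^T\rangle-1-2cD .
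$$
Since $\Gamma=1-c^2+V-D^2$,
$$
\Theta\le\sum_\alpha\Big[f(t_\alpha)+\frac{t_\alpha V_{\alpha\alpha}}{2(1+t_\alpha)}+\frac{c\,t_\alpha D_{\alpha\alpha}}{2+t_\alpha}\Big]+\frac Cm|D|^2, \tag{A6}
$$
where
$$
f(t)=-\frac{\ln(1+t)}2+\frac{(1-c^2)t}{2(1+t)}+\frac{c^2t}{2+t}=-\frac{(1-c^2)t^2}4-\frac{t^3}{24}+O(m^{-4}).
$$

*Entropy estimates.* We repeatedly use the inequality
$$
\langle F\rangle\le\mathcal K+\ln\int\exp(F)\,d\rho. \tag{A7}
$$
For symmetric $\Delta$ with $|\Delta|=1$, let $\xi=g^T\Delta g-{\rm tr}\Delta$. Under the Gaussian law, $\ln\mathbb E\exp(t\xi)\le2t^2$ for $|t|\le1/4$. On the bad set $|\xi|\le Cm$, which is outweighed by its mass $\exp(-km)$. So Eq. (A7) gives
$$
mp\le2\mathcal K/k,\qquad|\langle\xi\rangle|\le C(\sqrt{\mathcal K}+\mathcal K),\qquad\langle|\xi|;|\xi|>L\rangle\le C\mathcal K. \tag{A8}
$$
Since $\tilde s^T\Delta\tilde s=(\xi+{\rm tr}\Delta)/r^2$, any $\psi(r)$ supported on the good set satisfies
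$$
|\langle\psi\tilde s\tilde s^T\rangle|\le L\langle|\psi|/r^2\rangle+C\mathcal K\sup|\psi/r^2|+\sqrt m\,|\langle\psi/r^2\rangle|. \tag{A9}
$$

We control everything through the two quantities
$$
\mathcal E=\mathcal K+{\rm tr}|X|^3+m^{-2},\qquad\omega=(\mathcal E/m)^{2/3}\le\mathcal E .
$$

### 2. First estimate: $\mathcal E\lesssim1/m$

The task is to show that the entropy cost $\mathcal K$ outweighs the gain $|D|^2/4$. Divide the good sites into the *core* $|r-1|\le\delta^3$, of mass $p_c$, and the *outer* sites, of mass $p_o\lesssim1/m$.

Let $\psi$ be $r-c$ or $r^2-1$, restricted to the core. Equations (A1) and (A9) give
$$
|\langle\psi\tilde s\tilde s^T\rangle|\le\tilde O(m^{-1/2})+C\delta^3\mathcal K .
$$
By Cauchy–Schwarz its square is also at most $\langle\psi^2|\tilde s|^2\rangle\le C$. Together these give
$$
|\langle\psi\tilde s\tilde s^T\rangle|^2\le F_0:=\tilde O(1/m)+C\delta^3\mathcal K .
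$$

Let $D'$ be the contribution to $D$ from outside the core. Put $M_o=\langle\tilde s\tilde s^T;{\rm outer}\rangle$ and $Z=\langle gg^T;{\rm outer}\rangle$. Then $|D'|^2$ is the integral of $(r-c)(r'-c)(\tilde s\cdot\tilde s')^2$ over pairs of sites outside the core.

For two outer sites, $(r-c)(r'-c)\le(r^2+r'^2)/2+1-\delta$. If one site is bad, the product is at most 4. Using $M_o\le1$ and $p_o{\rm tr}M_o\lesssim1/m$,
$$
\begin{aligned}
|D'|^2&\le(1-\delta)|M_o|^2+{\rm tr}M_oZ+Cmp\\
&\le(1-\delta)|M_o|^2+{\rm tr}(Z-2p_o)_++Cmp+\tilde O(1/m).
\end{aligned}
$$

We now bound $\mathcal K$ from below by the same quantities. A law with second-moment matrix $M$ has relative entropy at least $\frac12{\rm tr}(M-1-\ln M)$ with respect to the standard Gaussian. Also
$$
\tfrac12(x-1-\ln x)\ge\max\{\tfrac14(1-x)_+^2,\ \tfrac38(x-2)_+\}.
$$
The second-moment matrix of $g$ conditioned on the core is at most $1-M_o$, up to a matrix of norm $C\sqrt{F_0}$. This follows from the core bound with $\psi=r^2-1$.

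Split $\mathcal K$ over the three classes of sites. Their mixing entropy is $\tilde O(1/m)$, so
$$
\mathcal K\ge\frac{p_c}4\big(|M_o|-C\sqrt{F_0}\big)_+^2+\frac38{\rm tr}(Z-2p_o)_++kmp-\tilde O(1/m).
$$
Compare the two bounds, using $(x+y)^2\le(1+\delta/4)x^2+5y^2/\delta$ twice:
$$
\tfrac14|D|^2\le(1-\delta/3)\mathcal K+CF_0/\delta\le(1-\delta/4)\mathcal K+\tilde O(1/m).
$$

Equations (A6) and (A8) then give $\Theta\le\delta\mathcal K/8+\tilde O(1/m)$. Inserting these bounds and Eq. (A5) into Eq. (A3), and using $\Sigma\ge-m^{-2}$, we obtain $\mathcal E\lesssim1/m$.

### 3. Isotropy: $\mathcal E\lesssim1/m^2$

Hölder's inequality gives
$$
\|X\|\le\mathcal E^{1/3},\qquad{\rm tr}|X|\le(m^2\mathcal E)^{1/3},\qquad{\rm tr}X^2\le m\omega,\qquad{\rm tr}X^4\le\mathcal E^{4/3}.
$$

*Bad sites.* We have $\langle{\rm tr}G^2\rangle_g\ge({\rm tr}\chi-b)^2/m$. So Eq. (5) gives
$$
\langle{\rm tr}G^2;{\rm bad}\rangle\le2(m-{\rm tr}\chi+b)\le C(m^2\mathcal E)^{1/3}.
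$$
By Cauchy–Schwarz, $b^2\le mp\langle{\rm tr}G^2;{\rm bad}\rangle$, and $\|B\|\le\sqrt p$ by Eq. (5). With Eq. (A8) this yields
$$
b/m\le Ck^{-1/2}\omega,\qquad|B|^2\le b\|B\|\lesssim m^{-1/3}\mathcal E. \tag{A10}
$$

*Spin covariance.* On good sites,
$$
G=P/r-X_\perp/r^2+R,\qquad R=X_\perp^2r^{-3}\big[1+O(\|X\|/\delta)\big].
$$
The Dyson equation becomes
$$
c-X=\langle r^{-1}\rangle_g-\langle ss^T/r\rangle_g-\langle X_\perp/r^2\rangle_g+\langle R\rangle_g+B. \tag{A11}
$$
The terms on the right obey the following estimates in Frobenius norm.

- By Eq. (A9), $\langle ss^T/r\rangle_g=Q+\tilde O(m^{-1/2}\|Q\|)$.
- By Eq. (A2) and Cauchy–Schwarz, $\langle X_\perp/r^2\rangle_g=X+\tilde O(\|Q\|\,|X|)$, where $|X|\lesssim m^{-1/6}$.
- The remainder satisfies $|\langle R\rangle_g|\lesssim\mathcal E^{2/3}$.

Let $a=|Q-1/m|$, so that $\|Q\|\le1/m+a$. The terms linear in $X$ cancel in Eq. (A11), and its traceless part gives
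$$
a\lesssim(1/m+a)\,m^{-1/6}+\mathcal E^{2/3}+|B| .
$$
Therefore
$$
a\lesssim m^{-1/6}\sqrt{\mathcal E},\qquad\|Q\|\lesssim m^{-2/3},\qquad a^2\lesssim\omega. \tag{A12}
$$

*Radial averages.* Under the Gaussian law $r^2=g^TQg$. The Hanson–Wright inequality [13] shows that $\mathcal O=\{|r-1|>L/\sqrt m\}$ has negligible $\rho$-mass. Since $r$ is $\|Q\|^{1/2}$-Lipschitz in $g$, the integral of $\exp[c_0(r-1)^2/\|Q\|]$ is bounded. Cauchy–Schwarz and Eq. (A7) then give
$$
\mu(\mathcal O)\le C\mathcal K,\qquad\langle(r-1)^2;\mathcal O\rangle\le C\|Q\|\mathcal K .
$$

Let $\varphi(r)$ have bounded first two derivatives near $r=1$, and suppose $|\varphi|\lesssim(r-1)^2+1/m$ everywhere. Off $\mathcal O$, Pinsker's inequality replaces $\mu$ by $\rho$.

Next write $r^2=r_0^2+g^T(Q-1/m)g$ and expand a smooth cutoff of $\varphi$ in the last term. The first-order term has mean zero by isotropy, and the remainder is $O(a^2)$. Hence
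$$
|\langle\varphi\rangle-\mathbb E\varphi(r_0)|\lesssim\sqrt{\mathcal K}\,\sup_{\mathcal O^c}|\varphi|+\|Q\|\mathcal K+a^2\lesssim\omega. \tag{A13}
$$

We apply this to $\varphi_2$ and to
$$
\varphi_1=r+(1-1/m)r^{-1}1_{\rm good}-2c .
$$
Both have mean zero under $r_0$, so $v_i=\langle\varphi_i\rangle$ satisfies $|v_i|\lesssim\omega$.

Put $\zeta=c-\bar\lambda/2$, so that $\langle r\rangle=c-2\zeta$. The trace of Eq. (A11) reads
$$
m(2\zeta+v_1)=(\langle r^{-2}\rangle_g-1){\rm tr}X-\langle s^TXs/r^2\rangle_g-\langle{\rm tr}R\rangle_g-b. \tag{A14}
$$
Each term on the right is $\tilde O(m\omega)$, so $|\zeta|\lesssim\omega$.

*The matrix $D$.* For traceless $\Delta$ with $|\Delta|=1$,
$$
{\rm tr}\Delta D=\langle(r-c)\xi/r^2\rangle_g+O(mp).
$$
The region $\mathcal O\cup\{|\xi|>L\}$ contributes $\tilde O(\mathcal K)$. On its complement, Pinsker's inequality replaces $\mu$ by $\rho$ with error $\tilde O(\sqrt{\mathcal K/m})$. The Gaussian mean is $O(a)$, because it vanishes when $r$ is replaced by $r_0$.

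So the traceless part of $D$ has norm $\tilde O(m^{-1/6}\sqrt{\mathcal E})$. The scalar part is fixed by ${\rm tr}QD=-2\zeta$ and has norm $\tilde O(\sqrt m\,\omega)$. It follows that
$$
|D|^2\lesssim m^{-1/3}\mathcal E,\qquad|V|\lesssim\sqrt{\mathcal E}. \tag{A15}
$$

*The field term.* We have $t_\alpha=\eta q_\alpha+O(|q_\alpha-1/m|)$ and $t_\alpha^2=O(m^{-2})$. Also ${\rm tr}QV=v_2$ and ${\rm tr}QD=-2\zeta$. Thus Eq. (A6) becomes
$$
\Theta\le\sum_\alpha f(t_\alpha)+\eta(v_2/2-\zeta)+\tilde O(m^{-1/6}\mathcal E). \tag{A16}
$$

Now insert Eqs. (A5), (A10), (A15) and (A16) into Eq. (A3). Using $\Sigma\ge-m^{-2}$, we find $\mathcal E\lesssim\omega=(\mathcal E/m)^{2/3}$. That is, $\mathcal E\lesssim m^{-2}$.

### 4. The limit

We now have
$$
\|X\|\lesssim m^{-2/3},\qquad{\rm tr}|X|\lesssim1,\qquad{\rm tr}X^2\lesssim1/m,\qquad a\lesssim m^{-7/6}.
$$
Moreover $|D|^2=o(m^{-2})$ and $b/m=o(\mathcal E)$.

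Let $d_\alpha/m$ be the eigenvalues of $X$, so that $d_\alpha\ge-1/4$. An overline on a function of $d$ will denote its average over $\alpha$. Set
$$
u=m^2v_1,\qquad e'=m^2\zeta,\qquad x=-m^2(\beta-\bar\beta)/2 .
$$

Apply Eq. (A13) to $r^{-2}1_{\rm good}+2r-3$, and to $\varphi_1-\varphi_2$, which is $\tilde O(m^{-3/2})$ off $\mathcal O$. Since $\mathbb Er_0^{-2}=m/(m-2)$, this gives
$$
\langle r^{-2}\rangle_g=1+2/m+\tilde O(m^{-2}),\qquad v_2=v_1+o(m^{-2}).
$$

We also need two averages over the spin direction. First, $r^2s^TXs={\rm tr}QX+|Q^{1/2}XQ^{1/2}|\,\xi$ for a suitable $\Delta$. So the mean absolute deviation of $s^TXs$ from $\bar d/m$ is $\tilde O(m^{-3/2})$. Second, Cauchy–Schwarz and Eq. (A2) give
$$
\langle s^TX^2s/r^2\rangle_g={\rm tr}X^2/m+\tilde O(m^{-7/3}).
$$

Use these with
$$
{\rm tr}X_\perp^2={\rm tr}X^2-2s^TX^2s+(s^TXs)^2,\qquad{\rm tr}X_\perp^3={\rm tr}X^3+O(s^T|X|^3s).
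$$
In Eq. (A4) the terms in ${\rm tr}X^2$ cancel. Equations (A4) and (A14) become
$$
m^2\Phi\le\tfrac12\bar d^{\,2}-\tfrac23\overline{d^3}+o(m^2\mathcal E),\qquad2e'+u=\bar d-\overline{d^2}+o(m^2\mathcal E). \tag{A17}
$$

The stability condition (5) gives $m\ge\langle{\rm tr}G^2\rangle_g=m+1-2\bar d+o(1)$. Hence
$$
\bar d\ge\tfrac12-o(1). \tag{A18}
$$

For the entropy, take $F=2u\varphi_11_{\mathcal O^c}$ in Eq. (A7). This function is $\tilde O(1/m)$. Under $\rho$, the function $\varphi_11_{\mathcal O^c}$ has mean $\tilde O(m^{-7/3})$. Its variance is $1/(2m^2)$ up to a polynomially small relative error, because $\sqrt{2m}\,(r-1)$ is asymptotically a standard Gaussian. Expanding the exponential gives
$$
m^2\mathcal K\ge u^2-o(1). \tag{A19}
$$

Finally, $\sum_\alpha|t_\alpha-\eta/m|\le C\sqrt m\,a=o(1)$. So Eq. (A16) and the definition of $\bar\beta$ give
$$
m^2\Theta\le\eta\Big(\frac u2-e'\Big)-\frac{\eta^2}8-\frac{\eta^3}{24}+o(1),\qquad\bar\beta=c\,h_r^2\Big(1-\frac{h_r^2}2\Big)+o(m^{-2}). \tag{A20}
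$$
By Eq. (1), $e=e'+\eta^2/8+x+o(1)$. The last term of Eq. (A3) equals $-2x^2/(\eta m^2)$. For $\eta=0$ we have $x=0$ and this term is absent.

These estimates imply
$$
-1\le m^2\Sigma\le-\tfrac23m^2\mathcal E+C(m^2\mathcal E)^{2/3}+o(m^2\mathcal E).
$$
Thus $m^2\mathcal E=O(1)$, and all the remaining errors are $o(1)$. We omit them from here on.

Put $y_\alpha=d_\alpha-1/2\ge-3/4$ and $Y=\overline{y^2}$. By Eq. (A18), $\bar y^2\le\overline{y_+^2}$. The lower bound on $y_\alpha$ gives $-\frac23y^3\le\frac12y_-^2$. So Eq. (A17) yields
$$
m^2\Phi\le\frac1{24}+\frac{\bar y^2}2-Y-\frac23\overline{y^3}\le\frac1{24}-\frac Y2,\qquad e'=\frac18-\frac Y2-\frac u2 .
$$
Let $\hat u=u-\eta/2$ and $z=e-(1-\eta)^2/8$. Collecting Eqs. (A3), (A19) and (A20),
$$
m^2\Sigma\le\frac{(1-\eta)^3}{24}-\frac{1-\eta}2Y-\hat u^2-\frac{2x^2}\eta,\qquad x-\frac{\hat u}2=z+\frac Y2 .
$$
Under this constraint, $\hat u^2+2x^2/\eta\ge4(z+Y/2)^2/(1+2\eta)$. Therefore
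$$
m^2\Sigma\le\gamma_\eta(e)-Y\Big[\frac{1-\eta}2+\frac{4z}{1+2\eta}\Big].
$$
Since $e\ge0$, we have $z\ge-(1-\eta)^2/8$, and the bracket is nonnegative. This proves Proposition 5. ∎

The choice $Y=0$ removes the last term. It corresponds to $X=1/(2m)$, which is isotropic and saturates the stability condition (A18). For $\eta=0$ it gives $u=1/4-2e$. Then ${\rm Var}\,\lambda=1-c^2+v_2-4\zeta^2$ has the expansion used in Sec. III B.
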